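\documentclass[floatfix,twocolumn,rmp]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Scaling Functions for the Onset of Rogue Waves in Interacting Wave Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two wave trains that cross on deep water are modulationally unstable. Simulations of two coupled nonlinear Schr\"odinger equations have shown that the resulting energy fluctuations scale differently on the two sides of a critical angle $\theta_c\approx35.3^\circ$, but the scaling functions have been known only numerically. We derive them in closed form for the first cycle of the instability, with no closure hypothesis. The derivation is rigorous in a limit of weak noise made of many random sidebands and, above $\theta_c$, of small steepness. There are three regimes. Below $\theta_c$ the sea is a field of random Akhmediev breathers, and the excess kurtosis of the surface reaches $3.45$. Between $\theta_c$ and $68.0^\circ$ the trains decouple, each is completely converted into a phase-locked Gaussian field, and the variance follows a logistic law. Above $68.0^\circ$, a range previously left open, a third law holds and the excess kurtosis stays negative. The logistic law also holds for the scalar hyperbolic nonlinear Schr\"odinger equation.
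\end{abstract}

\maketitle

\section{Introduction}

Rogue waves rise far above the surrounding sea and are a recognized hazard to ships and offshore structures~\cite{kp}. They are often associated with seas in which two wave systems cross. The simplest nonlinear description of such a sea is a pair of coupled nonlinear Schr\"odinger equations (NLSEs)~\cite{roskes,hammack,oos,shukla}. Gr\"onlund, Eliasson and Marklund~\cite{gem} simulated these equations from weak noise. They found that the variance of the energy density collapses onto the form ${\cal E}^2F(\Gamma{\cal E}t)$, where ${\cal E}$ is the mean energy density. The coefficient $\Gamma$ includes the coupling when the half-angle $\theta$ between the trains is below $\theta_c=\arctan(1/\sqrt2)$, while above $\theta_c$ the trains behave as if uncoupled. The function $F$ was obtained only as a numerical curve, and angles above $68^\circ$ were not treated.

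The linear stage is by now well understood. Three ranges of angle with different dominant quartets are known from the Euler equations~\cite{ik}, the quartets have recently been identified in the coupled NLSEs~\cite{akf}, and the instability at large angles is familiar from standing waves~\cite{kdz}. For the nonlinear stage, the kurtosis of crossing seas has been measured and simulated~\cite{toffoli,gramstad,liu}, and there is an exact but unclosed relation between kurtosis and bandwidth~\cite{operS}. More is known for the integrable equation in one dimension. There the first structures to emerge from noise are Akhmediev breathers~\cite{ak,dudley,gs}, the statistics have been computed accurately~\cite{az,agafontsev}, and the final kurtosis follows from soliton gas theory~\cite{congy}. We know of no closed formula for the nonlinear stage of the two-dimensional system.

Here we prove the scaling law for the first cycle of the instability and find $F$ in all three ranges of angle, see Eq.~\eqref{main}. The main new part concerns $\theta>\theta_c$, where the fastest modes fill a curve and no single breather describes the sea. Several ideas are borrowed. Feeding a Gaussian linear stage into a nonlinear orbit goes back to Refs.~\cite{suzuki,kyg}, and our control of the weakly nonlinear stage follows Ref.~\cite{guo}. The pair equations that we reach above $\theta_c$ are of the type postulated in the S-theory of parametric waves~\cite{zls}. Their orbits resemble those of few-mode truncations, for which complete depletion of a carrier is known~\cite{as}. In our setting these equations are derived from the NLSEs.

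\section{Model}

The carriers have wave vectors $(\cos\theta,\pm\sin\theta)$, with $0<\theta<\pi/2$, and unit frequency. Their envelopes $A$ and $B$ have the same initial amplitude $a$. In the frame that moves with the common group velocity along $x$, we put $s=a^2t$ and $(A,B)=ae^{-i(\xi+\mu)s}(\psi_1,\psi_2)$. The equations of Refs.~\cite{oos,shukla,gem} then read
\begin{align}
i\partial_s\psi_l={}&a^{-2}\omega_l(-i\nabla)\psi_l+\xi(|\psi_l|^2-1)\psi_l\nonumber\\
&+\mu(|\psi_{3-l}|^2-1)\psi_l,\qquad l=1,2.\label{nls}
\end{align}
For $k=(K,L)$ we have $\omega_{1,2}=\pm C_yL+P_{1,2}$ and $P_{1,2}=\alpha K^2+\beta L^2\pm\gamma KL$. With $c=\cos\theta$, the coefficients are $C_y=\frac12\sin\theta$, $\alpha=(2-3c^2)/8$, $\beta=(3c^2-1)/8$, $\gamma=-\frac34c\sin\theta$, $\xi=\frac12$ and
\[
\mu=2\zeta=\frac{c^5+2c^4-5c^3+2c^2+3c-2}{2-c}.
\]
Both $P_l$ are indefinite, since $\gamma^2-4\alpha\beta=1/8$, and $\alpha$ changes sign at $\theta_c$.

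The polynomial $(2-c)(\mu+\xi)$ has derivative $(5c^4+\frac52)+(8c^3+4c)-15c^2$, which is positive by the inequality of the means. Hence $\mu$ falls from $1$ at $\theta=0$, through $0.26$ at $\theta_c$, to $-\xi$ at $\theta_1\approx68.0^\circ$, and stays below $-\xi$ afterwards. We distinguish three regimes:
\[
\begin{array}{llll}
\text{I:}&\theta<\theta_c,&\mu>0,&\Gamma=\xi+\mu,\\
\text{II:}&\theta_c<\theta<\theta_1,&|\mu|<\xi,&\Gamma=\xi,\\
\text{III:}&\theta>\theta_1,&\mu<-\xi,&\Gamma=|\mu|.
\end{array}
\]

Let $u_l=\psi_l-1$. In the linearized equations, the vector $(\hat u_1(k),\hat u_2(k),\hat u_1(-k)^*,\hat u_2(-k)^*)$ evolves by $e^{-iHs}$, where
\[
H=\frac{\operatorname{diag}(d_1,\dots,d_4)}{a^2}+\begin{pmatrix}\mathsf T&\mathsf T\\-\mathsf T&-\mathsf T\end{pmatrix},\quad
\mathsf T=\begin{pmatrix}\xi&\mu\\\mu&\xi\end{pmatrix},
\]
$d_{1,2}=\omega_{1,2}(k)$ and $d_{3,4}=-\omega_{1,2}(-k)$. With $R=C_yL+\alpha K^2+\beta L^2$, the differences are
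\begin{equation}\label{diff}
\begin{aligned}
d_1-d_3&=2P_1,&d_1-d_2&=2L(C_y+\gamma K),\\
d_2-d_4&=2P_2,&d_3-d_4&=2L(C_y-\gamma K),\\
d_1-d_4&=2R(k),&d_2-d_3&=2R(-k).
\end{aligned}
\end{equation}
The growth rate $g(k)$ is the largest imaginary part of an eigenvalue of $H$.

We work on the whole plane and build the noise from random wave vectors, in the manner of Ref.~\cite{kraichnan}:
\begin{equation}\label{noise}
u_l(0,\mathbf r)=\varepsilon\sum_{k\in\Xi}\left(Z_{l,k}e^{ik\cdot\mathbf r}+Z'_{l,k}e^{-ik\cdot\mathbf r}\right).
\end{equation}
Here $\Xi$ is a uniform Poisson set, with $N$ points on average, in a fixed disc around the origin. The $Z$ and $Z'$ are independent standard complex Gaussians. This noise has the covariance of band-limited white noise.

Put $S=\log(1/\varepsilon)$, and let $M$ be the mean number of points of $\Xi$ with $g\ge\Gamma(1-1/S)$. Thus $M$ counts the sidebands that are strong when saturation sets in. We choose $N$ so as to hold $M$ fixed, and take the following \emph{weak-noise limit}.
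\begin{itemize}
\item In regime I, $S\to\infty$ at fixed $a$. The interior of the disc contains $k_*=(a\sqrt{\Gamma/|\alpha|},0)$.
\item In regimes II and III, $a\to0$ with $\log(1/a)\ll S\le a^{-o(1)}$, for instance $S=\log^2(1/a)$.
\end{itemize}
Afterwards we let $M\to\infty$. Time is measured by
\begin{equation}\label{tau}
\tau=\Gamma a^2t-S+\tfrac12\log(bM),
\end{equation}
with $b=1/8$ in regime I and $b=\sqrt{\pi/32}$ otherwise. Brackets denote the mean over the plane in one realization. We study the variance $\sigma^2=\langle(|A|^2+|B|^2-{\cal E})^2\rangle$, where ${\cal E}=\langle|A|^2+|B|^2\rangle$ is conserved.

\section{Results}

We first find which sidebands grow and which of their products remain resonant. This gives a limit equation, which we solve. We then show that the true solution follows it, and collect the statistics in Eq.~\eqref{main}.

\emph{Growth rates.} The Hermitian part of $-iH$ does not depend on $k$ and has eigenvalues $\pm(\xi+\mu)$ and $\pm(\xi-\mu)$. Therefore
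\begin{equation}\label{semi}
\|e^{-iHs}\|\le e^{(\xi+|\mu|)s},\qquad\|e^{-iHs}\|\le C(1+s)^3e^{gs},
\end{equation}
uniformly in $k$ and $a$. For the second bound, bring $H$ to triangular form by a unitary matrix. The part above the diagonal is bounded, because $H-H^\dagger$ is, and the Duhamel series in this part stops at third order. We set $\lambda_0=(\xi+|\mu|)/\Gamma$ and note that $1\le\lambda_0<2$.

Write $\varpi=e^{i\pi/4}$. In regime I the top eigenvalue $\Gamma$ of the Hermitian part is simple, with eigenvector $\mathbf e=(\varpi^*,\varpi^*,\varpi,\varpi)/2$. Let $\perp$ denote the component orthogonal to $\mathbf e$. A unit eigenvector $f$ of $H$ with growth rate $g$ satisfies $|f^\perp|^2\le C(\Gamma-g)$ and $|(H\mathbf e)^\perp|\le C|f^\perp|$. Now $(H\mathbf e)^\perp=0$ exactly when $d_1=d_2$, $d_3=d_4$ and $d_1-d_3=-2\Gamma a^2$. By Eq.~\eqref{diff}, these conditions hold only at $\pm k_*$, where their Jacobian has rank two. At these points $\mathbf e$ is both a left and a right eigenvector, so its eigenvalue is simple. Hence $g$ attains its maximum $\Gamma$ only at $\pm k_*$, and this maximum is smooth and nondegenerate.

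In regimes II and III, sort the $d_i$ and group together neighbors that differ by at most $h=a^{5/3}$. Call $k$ exceptional if a group has three or more members. By Eq.~\eqref{diff} this requires $|L(C_y\pm\gamma K)|\le h$ and $|P_l|\le h$ for some sign and some $l$. Since $\alpha\ne0$, there are two possibilities. Either $L=O(h)$ and $K=O(\sqrt h)$, or $k$ lies within $O(h)$ of one of the finitely many zeros of $P_l$ on the lines $|K|=C_y/|\gamma|$. The exceptional set thus has area $O(a^{5/2})$.

For all other $k$, the groups are at least $a^{-1/3}$ apart on the diagonal of $H$. A similarity transformation $1+O(a^{1/3})$ then splits $H$ into its principal blocks of size one or two, up to errors $O(a^{1/3})$. The blocks $(1,2)$ and $(3,4)$ are Hermitian. The blocks $(l,l+2)$ and $(1,4)$ grow at the rates
\begin{equation}\label{rates}
\sqrt{\xi^2-(P_l/a^2+\xi)^2}\quad\text{and}\quad\sqrt{\mu^2-(R/a^2+\xi)^2},
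\end{equation}
where these are real, and the block $(2,3)$ is the block $(1,4)$ at $-k$. This gives $g$ to within $O(a^{1/6})=o(1/S)$.

In regime II the fastest modes therefore lie on the hyperbolas $P_l=-\xi a^2$, and we call them modes of type $l$. Their eigenvector $\mathbf e$ has the entries $(\varpi^*,\varpi)/\sqrt2$ in the places $(l,l+2)$. In regime III they lie on the conic $R=-\xi a^2$, with entries $(\varpi,\varpi^*)/\sqrt2$ in the places $(1,4)$. In both cases $\mathbf e$ is also a left eigenvector of its block.

Factor $P_l=-XY$ into linear forms. The area element is proportional to $dP_l\,d\log|X|$, and along the hyperbola $|X|$ ranges from order $a^2$ to order one. Also $\nabla R\ne0$ on $R=0$. The area of the set $\{g\ge\Gamma(1-x/S)\}$ is thus asymptotically proportional to
\[
\frac xS,\qquad a^2\log\frac1a\,\sqrt{\frac xS},\qquad a^2\sqrt{\frac xS}
\]
in the three regimes. So $N=O(S)$ in regime I, and $N=a^{-2+o(1)}$ in the other two. In particular, the probability that $\Xi$ contains an exceptional point tends to zero.

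\emph{The amplified noise.} Label the points of $\Xi$ as $k_1,k_2,\dots$ in increasing order of $x_n=S(1-g(k_n)/\Gamma)$. Replace $k_n$ by $-k_n$ where needed, so that the leading points lie near $k_*$ in regime I and near $R=0$ in regime III. The $x_n$ converge in law to a Poisson process whose mean count on $[0,x]$ is $Mx$ in regime I and $M\sqrt x$ otherwise. In regime II the two types are equally likely.

Almost surely the $k_n$ are rationally independent. The solution is then a function of the phases
\[
\varphi_n=k_n\cdot\mathbf r-v_ns+\vartheta_n,
\]
and means over the plane equal means over independent uniform phases. The constants $v_n$ and $\vartheta_n$ are at our disposal. In regime I we take $v_n=0$. Otherwise we take the center frequency of the fastest block. This is $\pm C_yL_n/a^2$ for type 1 or 2 in regime II, and $\gamma K_nL_n/a^2$ in regime III. Labels beyond the size of $\Xi$ get $k_n=0$ and $v_n=0$.

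We work in the Banach algebra $W$ of series $f=\sum_j\hat f(j)e^{ij\cdot\varphi}$, over finitely supported integer sequences $j$, with norm $\|f\|=\sum_j|\hat f(j)|\ge\sup|f|$. The dispersion term in Eq.~\eqref{nls} multiplies $\hat\psi_l(j)$ by
\[
\Omega_l(j)=a^{-2}\omega_l\Big(\sum_nj_nk_n\Big)-\sum_nj_nv_n.
\]

Fix $\lambda\in(\lambda_0/2,1)$ so close to one that $g\ge\lambda\Gamma$ occurs only near the fastest modes. For such modes the top eigenvalue is well conditioned, and the factor $(1+s)^3$ in Eq.~\eqref{semi} can be dropped. Let $\mathbf Z_n\in\mathbb C^4$ be the Gaussian vector that seeds $k_n$. For $\tau\le0$, such a mode contributes at most $C|\mathbf Z_n|e^{-x_n}e^{\lambda\tau}$ to the norm of the linear solution $u_{\rm lin}$. The mean number of these modes with $x_n\le x$ is at most $CM(1+x)$, so the sum of $|\mathbf Z_n|e^{-x_n}$ has uniformly small tails. All slower modes together contribute at most $e^{\lambda\tau}$ times a variable with mean $O(NS^3e^{-(1-\lambda)S})$, which tends to zero.

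For each fixed $n$, only the component $Z_n=\mathbf e^\dagger\mathbf Z_n$ survives, and we choose $\vartheta_n$ to remove its phase at $\tau=0$. By Skorokhod's representation theorem, we may treat the convergences in law as almost sure along any given sequence of parameters. We obtain
\begin{equation}\label{lin}
\|u_{\rm lin}(\tau)\|\le Ce^{\lambda\tau},\qquad u_{\rm lin}(\tau)\to e^\tau u^0\ \text{in }W,
\end{equation}
for $\tau\le0$. The constant depends on $M$ and on the realization, and
\[
u^0=\begin{cases}\varpi^*(G+G^*)\,(1,1)&\text{(I)},\\ \varpi^*(G_1,G_2)&\text{(II)},\\ \varpi\,(G,G^*)&\text{(III)}.\end{cases}
\]
Here $G=\sum_n\rho_ne^{i\varphi_n}$ and $G_l=\sqrt2\sum_{\text{type }l}\rho_n\cos\varphi_n$. The weights $\rho_n^2$ equal $e^{-2x_n}|Z_n|^2/(bM)$ times $\frac14$, $1$ and $\frac12$ in the three regimes, and $\sum_n\rho_n<\infty$.

The constant $b$ was chosen so that $\langle|G|^2\rangle$ and $\langle G_l^2\rangle$ have expectation one. Their variances, and the expectation of $\sum_n\rho_n^4$, are $O(1/M)$. Let $\delta$ be the sum of $\max_n\rho_n$ and the absolute deviations of these mean squares from one. Then $\delta\to0$ in probability as $M\to\infty$.

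\emph{Resonances.} We claim that for each $l$ and $j$, either $\Omega_l(j)$ has a finite limit $\bar\Omega_l(j)$ or $|\Omega_l(j)|\to\infty$. Let ${\cal R}_l$ be the set of $j$ of the first kind, and let $\mathbf 1_n$ be the $n$th unit sequence. We show that
\begin{equation}\label{res}
\begin{array}{lll}
\text{I:}&{\cal R}_l=\text{all }j,&\bar\Omega=-\Gamma(\sum_nj_n)^2,\\[2pt]
\text{II:}&{\cal R}_l=\{m\mathbf 1_n:n\text{ of type }l\},&\bar\Omega=-\xi m^2,\\[2pt]
\text{III:}&{\cal R}_{1,2}=\{0\}\cup\{\pm\mathbf 1_n\},&\bar\Omega=0,\,-\xi,
\end{array}
\end{equation}
where $m\in\mathbb Z$ and the upper sign belongs to ${\cal R}_1$. The stated limits follow from $k_n\to k_*$, from $P_l(k_n)/a^2\to-\xi$ and from $R(k_n)/a^2\to-\xi$, respectively. It remains to prove divergence for all other $j$.

In regime II it suffices by symmetry to take $l=1$. Write $k(j)=\sum_nj_nk_n$ and $P_1=-XY$. Then
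\begin{equation}\label{om2}
a^2\Omega_1(j)=-X(k(j))\,Y(k(j))+2C_y\sum_{\text{type }2}j_nL_n.
\end{equation}
The logarithmic area element gives $|k_n|=a^{m_n+o(1)}$, with independent exponents $m_n$ uniform on $(0,1)$. No asymptote is the $x$ axis, so $|L_n|$ has the exponent $m_n$ too. Each of $X(k_n)$ and $Y(k_n)$ has the exponent $m_n$ or $2-m_n$, and for type 1 the two exponents add up to two. Exponents with different $n$ are almost surely distinct, so each of the sums in Eq.~\eqref{om2} is dominated by a single term.

Suppose that $j$ involves only type 1 and at least two labels. If $p_n$ is the exponent of $X(k_n)$, then $a^2\Omega_1$ has the exponent $\min p_n+2-\max p_n<2$, and $\Omega_1$ diverges. Suppose instead that $j$ involves type 2. The last term of Eq.~\eqref{om2} then has an exponent $m_n<1$. The first term has as its exponent a sum of two numbers of the form $m_{n'}$ or $2-m_{n'}$, which is almost surely different from $m_n$. The two terms cannot cancel, and $\Omega_1$ again diverges.

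In regime III the $k_n$ tend to independent points with a density on the nondegenerate conic $R=0$. The limit of $a^2\Omega_l(j)$ is a polynomial in these points. Near the origin the conic is $L=-\alpha K^2/C_y+O(K^4)$, and there the polynomial equals
\[
\alpha\Big[\Big(\sum_nj_nK_n\Big)^2\mp\sum_nj_nK_n^2\Big]+O(|K|^3),
\]
with the upper sign for $l=1$. The bracket vanishes identically only for $j\in{\cal R}_l$. For any other $j$, the polynomial is a nonzero rational function in a rational parametrization of the conic, so it is almost surely nonzero. This proves Eq.~\eqref{res}.

By the \emph{limit equation} we mean Eq.~\eqref{nls} with $\Omega$ replaced by $\bar\Omega$, and with the nonlinear terms projected onto the modes ${\cal R}_l$. We denote this projection by $\Pi$.

\emph{A stability estimate.} Both the full equation and the limit equation have the form $\partial_\tau u={\cal L}u+{\cal N}(u)$, where ${\cal N}$ is a sum of bounded quadratic and cubic terms. The first bound in Eq.~\eqref{semi} holds for any real $d_i$ and for any principal submatrix. In both cases, therefore, $\|e^{\tau{\cal L}}\|\le Ce^{\lambda_0\tau}$.

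Let $U$ satisfy $\|U\|\le Ce^{\tau/2}$ on $[\tau_1,\tau_0]$, and let $D=\partial_\tau U-{\cal L}U-{\cal N}(U)$ be its defect. Put
\[
\Delta(\tau)=e^{-\lambda_0\tau_1}\|u(\tau_1)-U(\tau_1)\|+\int_{\tau_1}^\tau e^{-\lambda_0\tau'}\|D\|\,d\tau'.
\]
If $\Delta(\tau_0)$ is small enough, then $u$ exists up to $\tau_0$ and
\begin{equation}\label{stab}
\|u(\tau)-U(\tau)\|\le C'e^{\lambda_0\tau}\Delta(\tau).
\end{equation}
Indeed, as long as $y=e^{-\lambda_0\tau}\|u-U\|\le1$, Duhamel's formula gives $y\le C\Delta+C\int_{\tau_1}^\tau e^{\tau'/2}y\,d\tau'$. Picard iteration and Gronwall's inequality then give the claim. The kernel is integrable at $-\infty$, so neither $C'$ nor the smallness threshold depends on $\tau_1$. We may also take $\tau_1=-\infty$ and omit the first term of $\Delta$.

\emph{Solution of the limit equation.} We now construct a solution $\bar u$ for $\tau\le\tau_0$ with
\begin{equation}\label{past}
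\bar u=e^\tau u^0+O(e^{2\tau})\quad\text{in }W.
\end{equation}

In regime I, equal envelopes obey $i\partial_\tau\psi=\partial_\varphi^2\psi+(|\psi|^2-1)\psi$, with $\partial_\varphi=\sum_n\partial_{\varphi_n}$. The Akhmediev breather of maximal growth~\cite{ak} solves this equation. It can be written as $\Psi(e^{\tau+i\varphi})$, where
\[
\Psi(z)=\frac{1-|z|^2-i\sqrt2\operatorname{Re}z}{1+|z|^2-\sqrt2\operatorname{Re}z}.
\]
Since $\partial_\varphi G=iG$, we obtain the exact solution
\begin{equation}\label{solI}
\psi_1=\psi_2=\Psi(e^\tau G).
\end{equation}
The denominator is at least $1/2$, so this belongs to $W$ by Wiener's inversion theorem. Expanding $\Psi$ gives Eq.~\eqref{past}.

In regimes II and III, every admissible function has the form $f=\langle f\rangle+\sum_nf_n(\varphi_n)$ with $\langle f_n\rangle=0$. We use the norm
\[
\|f\|_\rho=|\langle f\rangle|+\sup_n\|f_n\|/\rho_n.
\]
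Projected products of two or three such functions are bounded in this norm by an absolute constant, provided that $\sum_n\rho_n^2\le3$. The reason is that a product survives $\Pi$ only if all but at most one of its labels are averaged out. An averaged label must occur at least twice, and summing over it costs at most a constant times $\sum_n\rho_n^2$. The linear flow acts separately on each label. Hence Eq.~\eqref{stab} holds in the norm $\|\cdot\|_\rho$, with constants independent of $M$ and of the realization.

In regime II the two envelopes depend on disjoint sets of phases, so the coupling term reduces to $\mu(\langle|\psi_{3-l}|^2\rangle-1)\psi_l$. We try $\psi_l=p+qG_l$ with $|p|^2+|q|^2=1$. In the norm $\|\cdot\|_\rho$,
\[
\Pi G_l^2=1+O(\delta),\qquad\Pi G_l^3=3G_l+O(\delta).
\]
Without the $O(\delta)$ terms, the coupling vanishes and the limit equation becomes
\begin{align*}
i\partial_\tau p&=(|p|^2+2|q|^2-1)p+q^2p^*,\\
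i\partial_\tau q&=(2|p|^2+3|q|^2-2)q+p^2q^*.
\end{align*}
Take $p=(1+e^{2\tau})^{-(1+i)/2}$ and $q=\varpi^*e^\tau p$, and write $\nu=|q|^2$. Both sides of the first equation equal $(1-i)\nu p$. Both sides of the second equal $[\nu+i(1-\nu)]q$. Thus
\begin{equation}\label{solII}
\psi_l=\frac{1+e^{\tau-i\pi/4}G_l}{(1+e^{2\tau})^{(1+i)/2}},\qquad\nu=\frac1{1+e^{-2\tau}}.
\end{equation}

In regime III we try $\psi_1=p+qG$ and $\psi_2=p+qG^*$, again with $|p|^2+|q|^2=1$ and $\nu=|q|^2$. On ${\cal R}_1$ we have $\Pi G^*=\Pi G^2=0$, $\Pi|G|^2=1+O(\delta)$ and $\Pi(|G|^2G)=2G+O(\delta)$. The same holds on ${\cal R}_2$ with $G$ and $G^*$ exchanged. Without the $O(\delta)$ terms,
\[
i\partial_sp=\xi\nu p+\mu q^2p^*,\qquad i\partial_sq=\mu\nu q+\mu p^2q^*.
\]
These equations conserve $|p|^2+|q|^2$. Put $w=q/p$ and
\[
\chi=\frac{\xi+|\mu|}{2|\mu|}\in(\tfrac12,1).
\]
Then $i(1+|w|^2)\partial_\tau w=w^3-w^*-2\chi|w|^2w$, and $V=w^{-2}$ obeys
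\[
i(1+|V|)\,\partial_\tau V=2(V^2+2\chi V-|V|).
\]
A solution is $V=-\chi+i(\chi^2e^{2\tau}/4-e^{-2\tau})$. Indeed, it has $|V|=\chi^2e^{2\tau}/4+e^{-2\tau}$, $\partial_\tau V=2i|V|$ and $V^2+2\chi V=-|V|^2$. We take the root $w\sim\varpi e^\tau$ as $\tau\to-\infty$, and get $p$ by quadrature with $p(-\infty)=1$. This gives
\begin{equation}\label{solIII}
\begin{gathered}
\psi_1=p(1+wG),\qquad\psi_2=p(1+wG^*),\\
\nu=\frac1{1+e^{-2\tau}+\chi^2e^{2\tau}/4}.
\end{gathered}
\end{equation}

Let $U=\psi-1$ be given by Eq.~\eqref{solII} or \eqref{solIII}. Every neglected term is at least quadratic in $q$, so $\|D\|_\rho\le C\delta e^{2\tau}$. Since $\lambda_0<2$, we can apply Eq.~\eqref{stab} with $\tau_1=-\infty$. For small $\delta$ it yields an exact solution $\bar u$ of the limit equation with
\begin{equation}\label{mf}
\|\bar u-U\|_\rho\le C\delta e^{2\tau},\qquad\tau\le\tau_0.
\end{equation}
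Equation~\eqref{past} follows, because $\|f\|\le(1+\sum_n\rho_n)\|f\|_\rho$.

\emph{Convergence.} Fix $M$ and a realization for which $\bar u$ exists. Constants may now depend on both, but not on $a$, $S$ or the large negative time $\tau_1$ that we choose next.

First apply Eq.~\eqref{stab} to $U=u_{\rm lin}$, from $t=0$ up to $\tau_1$. The defect is $O(e^{2\lambda\tau})$ and $2\lambda>\lambda_0$, so $u-u_{\rm lin}=O(e^{2\lambda\tau})$. By Eqs.~\eqref{lin} and \eqref{past},
\begin{equation}\label{match}
\|u(\tau_1)-\bar u(\tau_1)\|\le Ce^{2\lambda\tau_1}+o(1).
\end{equation}

Next let $\tilde u$ solve the full equation with $\tilde u(\tau_1)=\bar u(\tau_1)$. Write this equation as $\partial_su=-i\Omega u+{\cal B}(u)$, where the polynomial map ${\cal B}$ does not depend on $a$ or $S$. Let $s_1$ correspond to $\tau_1$, and consider
\[
\bar u(s)-e^{-i\Omega(s-s_1)}\bar u(s_1)-\int_{s_1}^se^{-i\Omega(s-s')}{\cal B}(\bar u(s'))\,ds'.
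\]
Each Fourier coefficient of this expression tends to zero uniformly on $[\tau_1,\tau_0]$. On ${\cal R}_l$ this is because $\Omega\to\bar\Omega$, and elsewhere it follows from the Riemann--Lebesgue lemma. The coefficients are dominated by the summable sequence $2|\hat{\bar u}(j,s_1)|+2\int|\hat{\cal B}(j)|\,ds'$. The expression therefore tends to zero in $W$. Since $e^{-i\Omega s}$ is an isometry, Gronwall's inequality shows that $\tilde u$ exists on $[\tau_1,\tau_0]$ and tends uniformly to $\bar u$.

Finally apply Eq.~\eqref{stab} to $U=\tilde u$, using Eq.~\eqref{match}. The solution $u$ exists up to $\tau_0$, and on $[\tau_1,\tau_0]$
\[
\|u-\bar u\|\le Ce^{(2\lambda-\lambda_0)\tau_1}+o(1).
\]
Before $\tau_1$, both $u$ and $\bar u$ are $O(e^{\lambda\tau_1})$. Letting $\tau_1\to-\infty$ shows that $u-\bar u\to0$ uniformly in space and in time up to $\tau_0$.

\emph{Statistics.} Now let $M\to\infty$, so that $\delta\to0$. By Eq.~\eqref{mf}, the nonconstant part of $\bar u-U$ is a sum of independent centered terms bounded by $C\delta\rho_n$. By Hoeffding's inequality, every moment of $\bar u-U$ tends to zero. By the same inequality and Lindeberg's theorem, $G$ tends to a standard circular complex Gaussian, with all moments. Likewise $G_1$ and $G_2$ tend to independent standard real Gaussians. The statistics of the envelopes are thus those of Eqs.~\eqref{solI}, \eqref{solII} and \eqref{solIII} with Gaussian $G$. The convergence is uniform in $\tau\le\tau_0$, since these formulas are continuous in $e^\tau\in[0,e^{\tau_0}]$.

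In each case $\langle|\psi_l|^2\rangle=1$. Let ${\cal V}$ be the variance of $|\psi_l|^2$, and ${\cal C}$ the covariance of the two intensities. Then $\sigma^2/{\cal E}^2\to({\cal V}+{\cal C})/2$.

In regime I put $z=\sqrt y\,e^{i\varphi}$, and define $r<1$ by $r+1/r=\sqrt2(1+y)/\sqrt y$. Direct differentiation gives
\begin{align*}
|\Psi|^2-1&=2\partial_\varphi^2\log(1+y-\sqrt{2y}\cos\varphi)\\
&=4\sum_{n\ge1}nr^n\cos n\varphi.
\end{align*}
The mean square over $\varphi$ is $8\sum_nn^2r^{2n}=4y(1+y)(1+y^2)^{-3/2}$. Averaging this over the exponential variable $y=e^{2\tau}|G|^2$ gives ${\cal V}={\cal C}$.

In regime II, $|\psi_l|^2=(1-\nu)(1+\sqrt2e^\tau G_l+e^{2\tau}G_l^2)$, so that ${\cal V}=2\nu$ and ${\cal C}=0$. In regime III, ${\cal V}=|p|^4(2|w|^2+|w|^4)=2\nu-\nu^2$. Since $\operatorname{Re}w^2=-\chi|w|^4$, we also have ${\cal C}=|p|^4(2\operatorname{Re}w^2+|w|^4)=(1-2\chi)\nu^2$. We have proved the following.

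\medskip
\noindent\textbf{Theorem.} \emph{Fix an angle in regime I, II or III, a time $\tau_0$ and a tolerance $\delta_0>0$. Let $M$ be large enough. In the weak-noise limit, with probability at least $1-\delta_0-o(1)$, the solution of Eqs.~\eqref{nls} and \eqref{noise} exists up to $\tau=\tau_0$ and satisfies $|\sigma^2/{\cal E}^2-F(\tau)|\le\delta_0$ throughout. Here}
\begin{equation}\label{main}
F=\begin{cases}\displaystyle\int_0^\infty\frac{4y(1+y)}{(1+y^2)^{3/2}}\,ze^{-zy}\,dy&\text{(I)},\\[10pt]
\dfrac1{1+z}&\text{(II)},\\[10pt]
\nu-\chi\nu^2,\quad\nu=\dfrac1{1+z+\chi^2/4z}&\text{(III)},\end{cases}
\end{equation}
\emph{with $z=e^{-2\tau}$. In the same sense, each joint moment of the envelopes converges to that of Eq.~\eqref{solI}, \eqref{solII} or \eqref{solIII} with Gaussian $G$.}
\medskip

Because ${\cal E}=2a^2[1+O(N\varepsilon^2)]$, the variable $\tau$ equals $\Gamma{\cal E}t/2$ up to the explicit shift in Eq.~\eqref{tau} and a vanishing error. This establishes the two time scales of Ref.~\cite{gem}, and adds the third one, $2|\zeta|{\cal E}t$. The proof for regime II uses only $|\mu|<\xi$ and $\alpha\ne0$. It therefore also covers $\zeta=0$ at any $\theta\ne\theta_c$, that is, the scalar hyperbolic NLSE. This explains why coupled and uncoupled curves were seen to coincide above $\theta_c$.

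The three functions are quite different. An integration by parts gives
\[
F_{\rm I}=4z\,[1+(1-z){\cal K}(z)+z{\cal K}'(z)],
\]
where ${\cal K}=\frac\pi2(\mathbf H_0-Y_0)$ is a difference of Struve and Bessel functions. Their power series put the peak at $F_{\rm I}\approx1.87$, whatever the angle and the amplitude. The function $F_{\rm II}$ rises monotonically to one, as the carriers hand over all their energy. The function $F_{\rm III}$ has a single peak of height $(1+\chi)^{-2}$, which goes from $1/4$ at $\theta_1$ to $16/49$ at $90^\circ$.

The two carrier phases are almost surely independent of the $\varphi_n$ and of each other. The surface elevation $\eta$ therefore has $\langle\eta^2\rangle={\cal E}/2$ and $\langle\eta^4\rangle=\frac38\langle|A|^4+|B|^4+4|AB|^2\rangle$. Its excess kurtosis is $\gamma_2=\frac34({\cal V}+2{\cal C}-1)$, that is,
\[
\gamma_2=\begin{cases}(9F-3)/4&\text{(I)},\\(6F-3)/4&\text{(II)},\\(6\nu-3)/4-(3\chi-\frac34)\nu^2&\text{(III)}.\end{cases}
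\]
It reaches $3.45$ in regime I and approaches $3/4$ in regime II. In regime III it is always negative, because $\chi>1/2$.

The far tails are ordered differently. In regime I we have $|\Psi|\le1+\sqrt2$. For ocean trains of amplitude $3$~m, crests in the first cycle are thus limited to about $14.5$~m. In regime II the saturated intensity $|\psi_l|^2$ is the square of a real Gaussian. It exceeds eight times its mean on a fraction $\operatorname{erfc}(2)\approx4.7\times10^{-3}$ of the sea, fourteen times the Rayleigh value $e^{-8}$.

\section{Discussion}

The formulas contain no fitted parameter, and they can be set beside published simulations. Reference~\cite{gem} reports a largest kurtosis of about $3.2$ at $\theta=\pi/8$ and finite noise, against our limit $3.45$. Its highest wave, about $21$~m, appears only at the second maximum of the variance, which is consistent with our bound for the first. The limit dynamics of regime I is one-dimensional, and there the first maximum of $\langle|\psi|^4\rangle$ is found to be about $2.9$~\cite{agafontsev}, against $1+1.87$. The logistic law could be tested in optics, where noise-seeded hyperbolic instability has been observed in media with normal dispersion~\cite{salerno}. For a plane wave it predicts that the normalized second moment of the intensity rises from one towards three.

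The theorem has definite limits. It covers any fixed range of $\tau$, and hence the first cycle only. We have not derived the second maximum below $\theta_c$, or the final value $\sigma^2={\cal E}^2/2$, both seen in Ref.~\cite{gem}. The number $M$ grows only after the weak-noise limit is taken, so we make no claim for noise on a periodic grid or for a continuum of sidebands. Dense noise would also seed the exceptional wave vectors, at which three modes resonate. The crossover regions around $\theta_c$ and $\theta_1$ are not treated. Finally, the results concern the coupled NLSEs, and higher-order dispersion will bend the resonance curves of real water waves.

In conclusion, the shape of the scaling function is set by the geometry of the fastest modes. When they gather at a point, their harmonics stay resonant and build coherent breathers. When they spread along a curve, interactions between different sidebands are detuned except for pair exchange, and the sidebands remain Gaussian even at full nonlinearity. The hyperbolas of the individual trains then give the logistic law, and the joint resonance curve of the two trains gives the law at large angles.

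\begin{thebibliography}{99}
\bibitem{kp} C. Kharif and E. Pelinovsky, Eur. J. Mech. B/Fluids \textbf{22}, 603 (2003).
\bibitem{roskes} G. J. Roskes, Stud. Appl. Math. \textbf{55}, 231 (1976).
\bibitem{hammack} J. L. Hammack, D. M. Henderson, and H. Segur, J. Fluid Mech. \textbf{532}, 1 (2005).
\bibitem{oos} M. Onorato, A. R. Osborne, and M. Serio, Phys. Rev. Lett. \textbf{96}, 014503 (2006).
\bibitem{shukla} P. K. Shukla, I. Kourakis, B. Eliasson, M. Marklund, and L. Stenflo, Phys. Rev. Lett. \textbf{97}, 094501 (2006).
\bibitem{gem} A. Gr\"onlund, B. Eliasson, and M. Marklund, EPL \textbf{86}, 24001 (2009).
\bibitem{ik} M. Ioualalen and C. Kharif, J. Fluid Mech. \textbf{265}, 265 (1994).
\bibitem{akf} M. Abid, C. Kharif, and M. Francius, arXiv:2612.25003.
\bibitem{kdz} A. O. Korotkevich, A. I. Dyachenko, and V. E. Zakharov, arXiv:1212.2225.
\bibitem{toffoli} A. Toffoli \emph{et al.}, Geophys. Res. Lett. \textbf{38}, L06605 (2011).
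\bibitem{gramstad} O. Gramstad, E. Bitner-Gregersen, K. Trulsen, and J. C. Nieto Borge, J. Phys. Oceanogr. \textbf{48}, 1317 (2018).
\bibitem{liu} S. Liu, T. Waseda, J. Yao, and X. Zhang, Phys. Rev. Fluids \textbf{7}, 074805 (2022).
\bibitem{operS} M. Onorato, D. Proment, G. El, S. Randoux, and P. Suret, arXiv:1601.04317.
\bibitem{ak} N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{dudley} J. M. Dudley, G. Genty, F. Dias, B. Kibler, and N. Akhmediev, Opt. Express \textbf{17}, 21497 (2009).
\bibitem{gs} P. G. Grinevich and P. M. Santini, Nonlinearity \textbf{31}, 5258 (2018).
\bibitem{az} D. S. Agafontsev and V. E. Zakharov, Nonlinearity \textbf{28}, 2791 (2015).
\bibitem{agafontsev} D. S. Agafontsev, arXiv:2606.01406.
\bibitem{congy} T. Congy \emph{et al.}, arXiv:2307.08884.
\bibitem{suzuki} M. Suzuki, Prog. Theor. Phys. \textbf{56}, 77 (1976).
\bibitem{kyg} K. Kawasaki, M. C. Yalabik, and J. D. Gunton, Phys. Rev. A \textbf{17}, 455 (1978).
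\bibitem{guo} Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. \textbf{48}, 861 (1995).
\bibitem{zls} V. E. Zakharov, V. S. L'vov, and S. S. Starobinets, Sov. Phys. Usp. \textbf{17}, 896 (1975).
\bibitem{as} D. Andrade and R. Stuhlmeier, arXiv:2208.08172.
\bibitem{kraichnan} R. H. Kraichnan, Phys. Fluids \textbf{13}, 22 (1970).
\bibitem{salerno} D. Salerno \emph{et al.}, arXiv:physics/0405119.
\end{thebibliography}

\end{document}
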